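\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fo}{\mathfrak{o}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\title{$p$-Adic interpolation of orbits at most primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h$ be a rational map of degree at least two over a field of characteristic zero and let $c$ be a point with infinite orbit. Bell and Zhong showed that, at infinitely many primes of some finitely generated field, the tail of the orbit is given along arithmetic progressions by convergent power series. We show that for each $\varepsilon>0$ the field can be chosen so that these primes have lower density greater than $1-\varepsilon$, and that density one is in general impossible. After moving a fixed point to infinity we can treat several maps at once. In this normalization, if $(h,c)$ cannot be defined over $\overline{\QQ}$, we show that every sufficiently large residue characteristic occurs, and we determine exactly when the whole orbit, and not only its tail, can be interpolated.
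\end{abstract}

\maketitle

\section{Introduction}

The idea of studying a recursively defined sequence by extending it to a $p$-adic analytic function goes back to Skolem, and it is now one of the main tools in work on the dynamical Mordell--Lang conjecture \cite{BGT}. For rational maps of one variable, the local theory is due to Rivera-Letelier \cite{RL}. Let $E$ be a \emph{$p$-adic field}, by which we mean a finite extension of $\QQ_p$. Let $h\in E(x)$ have good reduction and let $c\in\PP^1(E)$ have infinite orbit. The reduction of the orbit ends in a cycle, and there are two possibilities.
\begin{enumerate}
\item[(a)] (\emph{Indifferent case}) The cycle contains no critical point. Then, in local coordinates and along suitable progressions, $h^n(c)$ is eventually an analytic function of $n$.
\item[(b)] (\emph{Attracting case}) The cycle contains a critical point. Then the orbit converges to a periodic cycle and has no such description.
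\end{enumerate}

For arbitrary $h\in E(x)$, we say that the orbit of $c$ \emph{can be interpolated} if there are an integer $a\ge1$ and power series $g_0,\ldots,g_{a-1}\in E[[t]]$, convergent on the closed unit disc, such that
\begin{equation}\label{eq:int}
h^{an+i}(c)=g_i(n)\qquad(0\le i<a)
\end{equation}
for all sufficiently large $n$. If \eqref{eq:int} can be arranged for all $n\ge0$, we say that the \emph{whole orbit} can be interpolated.

When $h$ and $c$ are defined over a finitely generated extension $K$ of $\QQ$, one is free to choose the embedding of $K$ into a $p$-adic field, and one would like to know how many choices are favourable. To count them, write $K$ as the field of fractions of a finitely generated ring $R$ that is smooth over $\ZZ$. We call the maximal ideals of $R$ the \emph{primes} of $K$, and we measure sets of primes by Dirichlet density. This does not depend on $R$, and for number fields it is the usual notion. An embedding of $K$ into $E$ is \emph{centred at} $\fp$ if it maps $R$ into the valuation ring and $\fp$ into the maximal ideal. Such embeddings always exist, and we say that an orbit can be interpolated \emph{at $\fp$} if it can be interpolated under each of them.

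Bell and Zhong \cite[Theorem 1.1]{BZ} proved that a single orbit can be interpolated in infinitely many completions of a suitable $K$. They asked whether several orbits can be treated simultaneously. Over number fields, Benedetto, Ghioca, Hutz, Kurlberg, Scanlon and Tucker \cite{BGHKST} had shown that finitely many infinite orbits fall simultaneously into case (a) at a positive proportion of the primes, provided at most one critical point of the maps involved has infinite orbit. Zhang \cite{Zha} recently removed this proviso, and deduced the dynamical Mordell--Lang conjecture for split self-maps of products of complex curves. These results give no lower bound close to one for the proportion. Such bounds are known for particular families whose iterated Galois groups are well understood; see for example \cite{Odo,Jon}. Our main result gives the best possible general statement.

\begin{thm}\label{thm:main}
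Let $L$ be a field of characteristic zero, let $h_1,\ldots,h_m\in L(x)$ have degree at least two, and let $c_j\in\PP^1(L)$ have infinite orbit under $h_j$. Suppose that $h_2,\ldots,h_m$ fix $\infty$. Then for every $\varepsilon>0$ there is a finitely generated field $K\subseteq\overline L$, over which the maps and points are defined, and a set of primes of $K$ of density greater than $1-\varepsilon$ at which all $m$ orbits can be interpolated.

On the other hand, for $h(x)=x^2/(2x^2+4x+1)$ and $c=1/2$, every finitely generated field of characteristic zero has a set of primes of positive density at which the orbit cannot be interpolated.
\end{thm}

The condition at $\infty$ is empty when $m=1$, and it can always be achieved by a change of coordinates. No assumption is made on critical orbits or on Galois groups. Enlarging the field of definition changes the weight given to each rational prime, and this cannot be avoided: over $\QQ$ the proportion of favourable primes can be arbitrarily small (see \S\ref{conc}). The proof also sharpens, in the case of one map, the result of \cite{BGHKST} that an orbit avoids a given point modulo a positive proportion of the primes.

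\begin{cor}\label{cor:main}
Let $h$ be a rational map of degree at least two over a number field $K_0$ and let $\varepsilon>0$. There is a finite extension $K$ of $K_0$ such that, for every $c\in\PP^1(K)$, the primes of $K$ modulo which some nonzero term of the sequence $h^n(c)$ vanishes have upper density less than $\varepsilon$.
\end{cor}

One can also ask which rational primes $p$ occur. We call a pair $(h,c)$ \emph{transcendental} if no fractional linear change of coordinates over the algebraic closure makes both $h$ and $c$ defined over $\overline\QQ$. For such pairs, only finitely many $p$ can fail.

\begin{thm}\label{thm:all}
Let $K$ be a finitely generated field of characteristic zero, let $h_1,\ldots,h_m\in K(x)$ have degree at least two and fix $\infty$, and let $c_j\in K$ have infinite orbit under $h_j$. If each pair $(h_j,c_j)$ is transcendental, then for every sufficiently large prime number $p$ there is an embedding of $K$ into a $p$-adic field under which all $m$ orbits can be interpolated.
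\end{thm}

This is false without the transcendence hypothesis, even for $m=1$. Finally, we consider the restriction to sufficiently large $n$ in \eqref{eq:int}. A \emph{two-sided orbit} through $c$ is a sequence $(c_n)_{n\in\ZZ}$ in $\PP^1(\overline K)$ with $c_0=c$ and $h(c_n)=c_{n+1}$.

\begin{thm}\label{thm:whole}
Let $K$ be a finitely generated field of characteristic zero, let $h\in K(x)$ have degree at least two and fix $\infty$, and let $c\in K$ have infinite orbit. If $(h,c)$ is transcendental, the following are equivalent:
\begin{enumerate}
\item some two-sided orbit through $c$ contains no critical point of $h$;
\item the whole orbit of $c$ can be interpolated under some embedding of $K$ into a $p$-adic field;
\item such an embedding exists for every sufficiently large $p$.
\end{enumerate}
If instead $K$ is a number field, the same equivalence holds with ``infinitely many $p$'' in \textup{(3)}, provided that either $h$ is post-critically finite or the $abc$ conjecture holds for number fields.
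\end{thm}

Our starting point is Zhang's construction, from a decomposition group, of a Galois element that moves all sufficiently deep preimages of the critical points. To prove Theorem \ref{thm:main}, we use it to find a second element all of whose positive powers have this property, and we then pass to the fixed field of that element at a high finite level. Theorem \ref{thm:all} comes from carrying out the construction in characteristic $p$. Theorem \ref{thm:whole} has a different proof, based on counting places.

The paper is arranged as follows. In \S\ref{inter} we prove the interpolation criterion and the Galois-theoretic results. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proved in \S\ref{pf}, Theorem \ref{thm:all} in \S\ref{all}, and Theorem \ref{thm:whole} in \S\ref{whole}. In \S\ref{conc} we give examples and describe what remains open.

\section{$p$-Adic interpolation and Frobenius elements}\label{inter}

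In this section we allow positive characteristic. A \emph{base ring} is an infinite finitely generated domain $R$ that is smooth over $\ZZ$ or over some $\FF_p$. Its \emph{primes} are its maximal ideals, and $K$ denotes its field of fractions. To \emph{localize} $R$ means to invert a nonzero element. With $N\fp=|R/\fp|$, the density of a set $\mathcal P$ of primes is
$$\lim_{s\to(\dim R)^+}\ \sum_{\fp\in\mathcal P}N\fp^{-s}\Big/\sum_{\fp}N\fp^{-s}.$$
The primes in a proper closed subset of $\Spec R$ have density zero. We use the Chebotarev density theorem in the following form \cite[Theorem 7]{Ser}. If $M/K$ is a finite Galois extension and $D\subseteq\Gal(M/K)$ is stable under conjugation, then the unramified primes whose Frobenius class lies in $D$ have density $|D|/[M:K]$.

All our local fields are non-archimedean. For such a field $E$ we write $\fo$ for the valuation ring, $\pi$ for a uniformizer, $E^{\rm ur}$ for the maximal unramified extension, and $\fo\langle t\rangle$ for the ring of power series over $\fo$ whose coefficients tend to zero. A bar over a point or a map denotes reduction. We begin with two standard lemmas.

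\begin{lem}\label{lem:embed}
For every prime $\fp$ of a base ring $R$ there is an embedding of $K$ into a local field that is centred at $\fp$.
\end{lem}
\begin{proof}
According to the characteristic, let $\Lambda$ be $\ZZ$ or $\FF_p$, and let $\fo$ be the ring of Witt vectors of $R/\fp$ or the ring $(R/\fp)[[u]]$. For some $s\notin\fp$, the ring $R[1/s]$ is \'etale over a polynomial ring $\Lambda[t_1,\ldots,t_r]$. Each residue class of $\fo$ is uncountable, so the residues of the $t_i$ lift to algebraically independent elements of $\fo$. By Hensel's lemma, the resulting injection $\Lambda[t_1,\ldots,t_r]\to\fo$ extends to a homomorphism $R[1/s]\to\fo$ that lifts reduction modulo $\fp$. This homomorphism is injective because $K$ is algebraic over the field of fractions of $\Lambda[t_1,\ldots,t_r]$.
\end{proof}

\begin{lem}\label{lem:interp}
Let $E$ be a $p$-adic field, let $h\in E(x)$ have good reduction, and let $c\in\PP^1(E)$. Suppose that the cycle in which the orbit of $\bar c$ ends contains neither $\infty$ nor a critical point of $\bar h$. Then the orbit of $c$ can be interpolated. If moreover $\bar c$ is periodic, then the whole orbit can be interpolated.
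\end{lem}
\begin{proof}
Suppose first that $\bar c$ has period $r$. Since its cycle avoids $\infty$, we have $h^i(c+z)\in\fo[[z]]$ for all $i\ge0$. The series $F(z)=h^r(c+z)-c$ has $F(0)\in\pi\fo$ and $F'(0)\in\fo^*$. It is therefore an isometry of $\pi\fo$, and it permutes the finite set $\pi\fo/p^4\fo$. Thus some iterate $F_1$ of $F$ has $F_1(0)\equiv0\pmod{p^4}$, and then $(F_1^k)'(0)\equiv F_1'(0)^k\pmod{p^4}$ for all $k$. It follows that, for a suitable multiple $a$ of $r$,
$$h^a(c)\equiv c\pmod{p^4}\qquad\text{and}\qquad(h^a)'(c)\equiv1\pmod{p^2}.$$
So $f(z)=p^{-2}(h^a(c+p^2z)-c)$ lies in $\fo\langle z\rangle$ and is congruent to $z$ modulo $p^2$. Poonen \cite[Theorem 1]{Poo} shows that if $f\equiv z\pmod{p^\kappa}$ with $\kappa>1/(p-1)$, then there is $g\in\fo\langle z,t\rangle$ with $g(z,n)=f^n(z)$ for all $n\ge0$. Hence, for every $i\ge0$, the series $g_i(t)=h^i(c+p^2g(0,t))$ lies in $\fo\langle t\rangle$ and satisfies $g_i(n)=h^{an+i}(c)$ for all $n\ge0$.

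In general, apply this to an iterate $h^N(c)$ with periodic reduction. If $ab\ge N$, the resulting series satisfy $h^{an+i}(c)=g_{ab-N+i}(n-b)$ for $n\ge b$.
\end{proof}

We must therefore make orbits avoid finitely many points modulo $\fp$. Fix an integer $d\ge2$. A \emph{target} over a field in which $d!\ne0$ is a pair $(h,\beta)$ defined over that field, where $2\le\deg h\le d$ and $\beta\in\PP^1$. The iterated preimages of $\beta$ are obtained by successively splitting polynomials of degree at most $d$. They are therefore separable, and the Galois extension generated by $h^{-n}(\beta)$ has degree divisible only by primes that are at most $d$. Put
$$S_n(h,\beta)=\{x: h^n(x)=\beta\text{ and }h^k(x)\ne\beta\text{ for }0\le k<n\}.$$
The map $h$ sends $S_{n+1}(h,\beta)$ into $S_n(h,\beta)$. A \emph{branch} of the target is an element $(x_n)_{n\ge0}$ of the inverse limit. Since an inverse limit of nonempty finite sets is nonempty, an automorphism that fixes no branch has no fixed point in $S_n(h,\beta)$ for all large $n$.

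We will use two elementary facts: a map is injective on its periodic points, and if an infinite backward orbit lies in a finite set, then all of its terms are periodic.

Let $E$ be a local field of residue characteristic greater than $d$. We call a target $(h,\beta)$ over $E$ \emph{admissible} if $h$ has good reduction and there is no branch all of whose terms lie in $\PP^1(E^{\rm ur})$ and have periodic reduction.

\begin{lem}\label{lem:adm}
If $h$ has good reduction, then $(h,\beta)$ is admissible in each of the following cases:
\begin{enumerate}
\item $\beta$ is a critical point of $h$;
\item $\bar\beta$ is not periodic;
\item for some $r\ge1$ we have $h^r(\beta)=\beta$, and no other point of $h^{-r}(\beta)$ reduces to $\bar\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $(x_n)$ is a branch in $\PP^1(E^{\rm ur})$ with every $\bar x_n$ periodic. Since $x_0=\beta$, this rules out (2). In case (3), the periodic points $\bar x_r$ and $\bar\beta$ have the same image under $\bar h^r$, so they are equal. Hence $x_r=\beta$, contrary to the definition of a branch.

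In case (1), change coordinates over $\fo$ so that $\beta=0$, and let $r$ be the period of $\bar\beta$. Then $\bar x_{kr}=0$ for all $k$, and so $|x_{kr}|\le|\pi|$ because $x_{kr}\in E^{\rm ur}$. On the open unit disc, $h^r$ is given by a series in $\fo[[z]]$ with no linear term. Thus $|h^r(y)-h^r(z)|\le|\pi|\,|y-z|$ whenever $|y|,|z|\le|\pi|$, and
$$|x_0-x_r|\le|\pi|^k\,|x_{kr}-x_{(k+1)r}|\le|\pi|^k$$
for all $k$. Again $x_r=\beta$, a contradiction.
\end{proof}

For critical points over $p$-adic fields, the next lemma and the idea of its proof are due to Zhang \cite[\S2]{Zha}. We give the proof because we also need other targets and local fields of positive characteristic.

\begin{lem}\label{lem:local}
Given finitely many admissible targets over $E$, there is an element of $\Gal(E^{\rm sep}/E)$ that fixes no branch of any of them.
\end{lem}
\begin{proof}
For each target, the points of $S_n(h,\beta)\cap\PP^1(E^{\rm ur})$ with periodic reduction form an inverse system of finite sets with empty limit. So there is an $n_0$ for which these sets are empty for all the targets. Let $M$ be the extension of $E$ generated by the sets $h^{-n_0}(\beta)$. It is Galois of degree prime to the residue characteristic, so its inertia group is cyclic. Choose $\tau$ in the inertia subgroup of $\Gal(E^{\rm sep}/E)$ whose restriction generates this group. Choose also a lift $\phi$ of Frobenius, and put $\sigma=\tau\phi^{[M:E]}$.

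Suppose that $\sigma$ fixes a branch $(x_n)$. Since $\sigma$ acts on the residue field as a positive power of Frobenius, the $\bar x_n$ lie in a finite set and are therefore periodic. Since $\sigma$ agrees with $\tau$ on $M$, the point $x_{n_0}$ lies in $\PP^1(E^{\rm ur})$. This contradicts the choice of $n_0$.
\end{proof}

Now let $R$ be a base ring in which $d!$ is a unit, and let $\mathcal T$ be a finite set of targets over $K$. For $n\ge1$, let $K_n$ be the field generated over $K$ by the sets $h^{-n}(\beta)$ with $(h,\beta)\in\mathcal T$. Let $D_n$ be the set of elements of $G_n=\Gal(K_n/K)$ that have no fixed point in any of the sets $S_n(h,\beta)$.

The binary form defining $h^{-n}(\beta)$ splits into linear factors over $K_n$. Hence all primes $\fp$ outside some proper closed subset of $\Spec R$ have the following properties: $\fp$ is unramified in $K_n$; each $h$ has good reduction at $\fp$; and reduction modulo any prime above $\fp$ is a well-defined bijection from $h^{-n}(\beta)$ onto $\bar h^{-n}(\bar\beta)$. Let $\mathcal P_n$ be the set of these primes whose Frobenius class lies in $D_n$. It has density $|D_n|/|G_n|$. The use of such sets goes back to Odoni \cite{Odo}, and the following lemma is modelled on \cite[\S3]{BGHKST}.

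\begin{lem}\label{lem:avoid}
Let $(h,\beta)\in\mathcal T$.
\begin{enumerate}
\item If $\fp\in\mathcal P_n$, then no point of $S_n(h,\beta)$ reduces into $\PP^1(R/\fp)$.
\item Let $c\in\PP^1(K)$, and suppose that $h^k(c)\ne\beta$ for all $k\ge N$. Then for all $\fp\in\mathcal P_n$ outside a proper closed subset of $\Spec R$, we have $\bar h^k(\bar c)\ne\bar\beta$ for all $k\ge N$.
\end{enumerate}
\end{lem}
\begin{proof}
A point of $h^{-n}(\beta)$ that reduces into $\PP^1(R/\fp)$ has the same reduction as its image under Frobenius, and so it is fixed by Frobenius. This proves (1).

For (2), discard a proper closed subset so that $\bar c$ is defined and $\bar h^k(\bar c)\ne\bar\beta$ for $N\le k<N+n$. Suppose that $\bar h^k(\bar c)=\bar\beta$, with $k\ge N$ minimal. Then $k\ge N+n$, and the point $\bar h^{k-n}(\bar c)\in\PP^1(R/\fp)$ is the reduction of some $x\in h^{-n}(\beta)$. By the minimality of $k$ we have $x\in S_n(h,\beta)$, contrary to (1).
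\end{proof}

An integer $N$ as in (2) exists whenever $c$ has infinite orbit. We now come to the main result of this section.

\begin{prop}\label{prop:main}
Suppose that all the targets in $\mathcal T$ are admissible under one embedding of $K$ into a local field. Then:
\begin{enumerate}
\item[(i)] $\mathcal P_n$ has positive density for some $n$;
\item[(ii)] for every $\varepsilon>0$ there are an $n$ and a cyclic subgroup $\Gamma\le G_n$ with $|\Gamma\cap D_n|>(1-\varepsilon)|\Gamma|$.
\end{enumerate}
\end{prop}
\begin{proof}
The element given by Lemma \ref{lem:local} restricts to an element of $D_{n_1}$ for some $n_1$. This proves (i).

For (ii), choose $\fp\in\mathcal P_{n_1}$ and a new embedding $K\to E$, centred at $\fp$. Extend it to separable closures, and let $\phi\in\Gal(E^{\rm sep}/E)$ be a lift of Frobenius. We claim that no positive power of $\phi$ fixes a branch. If one fixed a branch $(x_n)$ of $(h,\beta)$, then the $\bar x_n$ would lie in a finite set, and so $\bar x_{n_1}$ would be periodic. It would then belong to the forward orbit of $\bar\beta$, and hence to $\PP^1(R/\fp)$. This contradicts Lemma \ref{lem:avoid}(1), and the claim follows.

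Choose $s$ with $d\,2^{-s}<\varepsilon$ and put $b=(d!)^s$. By the claim, there is an $n$ such that $\phi^b$ restricts to an element of $D_n$. Let $\gamma$ be the restriction of $\phi$ to $K_n$, let $\Gamma=\langle\gamma\rangle$, and let $\omega=|\Gamma|$. Every prime factor of $\omega$ is at most $d$.

Let $1\le k\le\omega$. If $\gcd(k,\omega)$ divides $b$, then $\gamma^b$ is a power of $\gamma^k$, and so $\gamma^k\in D_n$. Otherwise there is a prime $\ell\le d$ such that $\ell^s$ divides both $k$ and $\omega$. The proportion of $k$ of the second kind is at most $\sum_{\ell\le d}\ell^{-s}\le d\,2^{-s}<\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{pf}

Write a map $h$ of degree at most $d$ as $P/Q$ in lowest terms, and put $W=P'Q-PQ'$. The roots of $W$ are the finite critical points of $h$. We say that a base ring $R$ is \emph{adapted} to $h$ if:
\begin{itemize}
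\item $P,Q\in R[x]$, and both $d!$ and the resultant of $P$ and $Q$, regarded as forms of degree $\deg h$, are units;
\item each of $Q$ and $W$ is a unit times a product of monic linear polynomials in $R[x]$.
\end{itemize}
In characteristic zero this can be arranged for finitely many maps by a finite extension of $K$ followed by localization. The property passes to larger base rings and to quotients that are base rings.

By the \emph{targets of $h$} we mean $(h,\infty)$ together with the pairs $(h,\beta)$ with $W(\beta)=0$. Under an embedding centred at any prime of an adapted ring, the latter targets are admissible by Lemma \ref{lem:adm}(1). If $h$ fixes $\infty$, then $(h,\infty)$ is admissible as well, by Lemma \ref{lem:adm}(3), since the finite poles of $h$ lie in $R$. When $\infty$ is not fixed we have to choose the prime, and we do so using the unit equation as in \cite[\S2]{BZ}. Recall Lang's theorem \cite{Lan} that a finitely generated domain of characteristic zero contains only finitely many $u$ for which $u$ and $1-u$ are both units.

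\begin{lem}\label{lem:infty}
Let $R$ be a base ring of characteristic zero adapted to $h$. Suppose that $K$ contains a finite set $\Pi$ with $|\Pi|\ge3$ and $h(\Pi)\subseteq\Pi$. Then $(h,\infty)$ is admissible under some embedding centred at a prime of $R$.
\end{lem}
\begin{proof}
We are free to localize $R$. If $\infty$ has period $r$, we make the finite points of $h^{-r}(\infty)$ integral over $R$ and apply Lemma \ref{lem:adm}(3). If $\infty$ is preperiodic but not periodic, we make the points of its orbit distinct modulo every prime and apply Lemma \ref{lem:adm}(2).

Suppose that $\infty$ has infinite orbit. Arrange that $\Pi\subseteq R$ and that the differences of distinct elements of $\Pi$ are units, and pick distinct $\gamma_1,\gamma_2,\gamma_3\in\Pi$. Since the resultant is a unit, we can write $h^n(\infty)=[A_n:B_n]$ with $A_nR+B_nR=R$. If all the elements $A_n-\gamma_iB_n$ were units, then
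$$u_n=\frac{(\gamma_2-\gamma_3)(A_n-\gamma_1B_n)}{(\gamma_2-\gamma_1)(A_n-\gamma_3B_n)}
\quad\text{and}\quad
1-u_n=\frac{(\gamma_3-\gamma_1)(A_n-\gamma_2B_n)}{(\gamma_2-\gamma_1)(A_n-\gamma_3B_n)}$$
would be units for all $n$. The $u_n$ are distinct, so this contradicts Lang's theorem. Hence, modulo some prime, the orbit of $\infty$ enters the reduction of $\Pi$. That set is forward invariant and omits $\infty$, so $\infty$ is not periodic modulo this prime. Now apply Lemmas \ref{lem:embed} and \ref{lem:adm}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d$ be the largest of the degrees, and let $\mathcal T$ be the set of all targets of $h_1,\ldots,h_m$. Since $h_1$ has infinitely many periodic points, there is a finite union $\Pi$ of its cycles with $|\Pi|\ge3$ and $\infty\notin\Pi$. Start with any finitely generated field of definition for the maps and points. Choose a finite extension $K'$ of it that contains $\Pi$ and has a base ring $R'$ adapted to every $h_j$.

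By Lemma \ref{lem:infty}, applied to $h_1$, and the remarks preceding it, all targets in $\mathcal T$ are admissible under a single embedding of $K'$. Proposition \ref{prop:main}(ii) gives an $n$ and a subgroup $\Gamma\le\Gal(K'_n/K')$. Let $K$ be the fixed field of $\Gamma$, and let $R\supseteq R'$ be a base ring with field of fractions $K$. Then $K_n=K'_n$ and $\Gal(K_n/K)=\Gamma$. So the set $\mathcal P_n$, formed now over $R$, has density $|\Gamma\cap D_n|/|\Gamma|>1-\varepsilon$.

By Lemma \ref{lem:avoid}(2), for all $\fp\in\mathcal P_n$ outside a set of density zero, the reduced orbit of each $c_j$ ends in a cycle that contains neither $\infty$ nor a critical point of $\bar h_j$. Lemma \ref{lem:interp} gives the first assertion.

For the second assertion, the substitution $y=2+1/x$ conjugates $h(x)=x^2/(2x^2+4x+1)$ to $y\mapsto y^2$. Thus
$$h^n(1/2)=\frac1{2^{2^{n+1}}-2}.$$
Suppose that $2$ has odd order modulo an odd prime $p$. For every $k$, its order modulo $p^k$ is then odd, and so divides $2^{n+1}-1$ for infinitely many $n$. The orbit is therefore $p$-adically unbounded. It cannot be interpolated, because a power series convergent on the closed unit disc is bounded there.

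It remains to show that, for any base ring $R\ni1/2$ of characteristic zero, $2$ has odd order modulo a set of primes of positive density. All large prime numbers are non-units in $R$. By taking a prime factor of $2^\ell-1$ for a large prime $\ell$, we therefore find a prime $\fp_0$ of $R$ modulo which $2$ has order $\ell$. Let $2^s$ be the exact power of $2$ dividing $N\fp_0-1$. Consider the primes $\fp$ such that $2^s$ exactly divides $N\fp-1$ and $2$ is a $2^s$-th power in $R/\fp$. This condition depends only on the Frobenius class of $\fp$ in $K(\zeta_{2^{s+1}},2^{1/2^s})$, which is unramified over $R$. It holds for $\fp_0$, so it holds for a set of positive density, and it forces $2$ to have odd order.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Conjugate $h$ by $x\mapsto1/x$, so that the point to be avoided is $\infty$. Construct $K$ and $\mathcal P_n$ as above, starting from $K_0$ with $m=1$. The construction does not involve a starting point. If $c\in\PP^1(K)$ has finite orbit, then only finitely many primes are in question. Otherwise, Lemma \ref{lem:avoid}(2) shows that only finitely many of them lie in $\mathcal P_n$.
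\end{proof}

\begin{rmk}
Maps of degree one that fix $\infty$ can be added to the list in Theorem \ref{thm:main}, since Lemma \ref{lem:interp} applies to them outside a proper closed set of primes. In degree one, some normalization is needed even for a single map: the orbit $1/(n+1)$ of $1$ under $x/(x+1)$ is unbounded at every prime.
\end{rmk}

\section{Proof of Theorem \ref{thm:all}}\label{all}

We will apply Proposition \ref{prop:main} to the reduction of $R$ modulo $p$, and so we need to know that the orbits stay infinite there. Let $K$ be the function field of a smooth projective geometrically connected curve $C$ over a field $k$. For $x\in\PP^1(K)$, we write $H(x)$ for the degree of the corresponding morphism $C\to\PP^1$. In the next two lemmas, $d=\deg h\ge2$.

\begin{lem}\label{lem:height}
Let $(h,c)$ be a transcendental pair with infinite orbit over a finitely generated field $K$ of characteristic zero. Then $K$ is the function field of a curve $C$ as above, over a subfield $k$, in such a way that $H(h^n(c))=\delta d^n+O(1)$ for some $\delta>0$.
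\end{lem}
\begin{proof}
There is a unique change of coordinates taking $c,h(c),h^2(c)$ to $0,1,\infty$. Write the resulting conjugate of $h$ in lowest terms with monic numerator. One of its coefficients, say $t_1$, is transcendental. Extend it to a transcendence basis $t_1,\ldots,t_r$ of $K$, and let $k$ be the algebraic closure of $\QQ(t_2,\ldots,t_r)$ in $K$. Since $t_1\notin\overline k$, the uniqueness of the normalization shows that $(h,c)$ is not conjugate to a pair defined over $\overline k$.

We have $H(h^n(c))=\delta d^n+O(1)$, where $\delta\ge0$ is the canonical height of $c$. If $h$ is not conjugate to a map over $\overline k$, then Baker's theorem \cite{Bak} says that only preperiodic points have canonical height zero, and so $\delta>0$. Otherwise, after a finite extension and a change of coordinates, $h$ has constant coefficients and $c$ is nonconstant. In these coordinates $H(h^n(c))=d^nH(c)$, and again $\delta>0$.
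\end{proof}

\begin{lem}\label{lem:modp}
In the situation of Lemma \ref{lem:height}, let $R$ be a base ring of $K$ that is adapted to $h$ and contains $c$. Then for all sufficiently large $p$, the orbit of $c$ is infinite modulo every prime ideal $\fq$ that is minimal over $pR$.
\end{lem}
\begin{proof}
The coefficients of $h$ define a morphism $\eta:C\to\PP^{2d+1}$. Let $e=\deg\eta^*\mathcal O(1)$. We have
\begin{equation}\label{eq:ht}
H(h(x))\ge dH(x)-(2d-1)e,
\end{equation}
and this holds for a map of degree $d$ over a function field of any characteristic. To see this, write $h=[F:G]$ with forms $F,G$ in $X,Y$. Both ${\rm Res}(F,G)X^{2d-1}$ and ${\rm Res}(F,G)Y^{2d-1}$ can be written as $UF+VG$, where $U,V$ are forms of degree $d-1$ whose coefficients are integral forms of degree $2d-1$ in the coefficients of $h$. The ultrametric inequality and the product formula now give \eqref{eq:ht}. In particular, the heights along the orbit of $x$ increase strictly as soon as $H(x)>(2d-1)e$. By Lemma \ref{lem:height}, some point $x=h^N(c)$ satisfies this inequality.

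Spread $C$ out to a smooth projective curve $\mathcal C\to\Spec A$ with geometrically connected fibres, where $A$ is a finitely generated ring with field of fractions $k$. After localizing $A$, both $\eta$ and $x$ extend to morphisms on $\mathcal C$. Their degrees on every fibre are then $e$ and $H(x)$.

The schemes $\mathcal C$ and $\Spec R$ have a common dense open subscheme, whose complement in $\Spec R$ contains only finitely many prime ideals of height one. For large $p$, therefore, $\fq$ lies in this open subscheme. It is a generic point of $\mathcal C\otimes\FF_p$, and hence it is the generic point of a fibre of $\mathcal C\to\Spec A$. Applying \eqref{eq:ht} over the function field of that fibre shows that $x$ has infinite orbit modulo $\fq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
We may replace $K$ by a finite extension, and so we may choose a base ring $R$ that is adapted to all the $h_j$ and contains all the $c_j$. Let $p$ be large. Then $p$ is not a unit in $R$, and we let $\fq$ be a prime ideal minimal over $pR$. By Lemma \ref{lem:modp}, every $c_j$ has infinite orbit modulo $\fq$. The ring $R/\fq$ is thus infinite. It is smooth over $\FF_p$, since its spectrum is a component of the smooth scheme $\Spec(R/pR)$. So $R/\fq$ is a base ring, and it is adapted to the reductions of the $h_j$.

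These reductions fix $\infty$. All of their targets are therefore admissible under an embedding centred at any prime of $R/\fq$. By Proposition \ref{prop:main}(i) and Lemma \ref{lem:avoid}(2), there is a prime of $R/\fq$ modulo which each of the $m$ orbits ends in a cycle containing neither $\infty$ nor a critical point. Its preimage in $R$ is a prime $\fp$ containing $p$. Lemma \ref{lem:embed} gives an embedding of $K$ into a $p$-adic field centred at $\fp$, and Lemma \ref{lem:interp} completes the proof.
\end{proof}

\begin{rmk}
The proof shows more: for large $p$, every component of $\Spec(R/pR)$ carries a set of favourable primes that has positive density in that component.
\end{rmk}

\section{Proof of Theorem \ref{thm:whole}}\label{whole}

Here we need primes modulo which $c$ itself is periodic. We count them directly. To discard those whose cycle contains a critical point, we cut the cycle into two arcs and use the shorter one, a device taken from the work of Gratton, Nguyen and Tucker \cite{GNT} on primitive prime divisors. Throughout, $d=\deg h$.

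\begin{proof}[Proof of Theorem \ref{thm:whole}]
Clearly (3) implies (2). Assume (2), let $g_0,\ldots,g_{a-1}$ be the interpolating series, and put $g_a(t)=g_0(t+1)$. For $0\le i<a$, the identity $Q(g_i)g_{i+1}=P(g_i)$ holds at all nonnegative integers. By Strassman's theorem it holds identically. As $P$ and $Q$ are coprime, $Q(g_i)$ has no zero on the closed unit disc, and $h\circ g_i=g_{i+1}$ there. For $n\in\ZZ$ and $0\le i<a$, put $c_{an+i}=g_i(n)$ and $\lambda_{an+i}=g_i'(n)$. Then
$$c_{j+1}=h(c_j)\qquad\text{and}\qquad\lambda_{j+1}=h'(c_j)\lambda_j\qquad(j\in\ZZ).$$
The $c_j$ are thus algebraic over $K$ and form a two-sided orbit through $c$. If one of them were critical, then $g_0'$ would vanish at all large integers. So $g_0$ would be constant and the orbit of $c$ would be finite. This proves (1).

Now assume (1), and let $(c_n)$ be the given two-sided orbit. Its terms are distinct and finite. Since $c$ is not periodic, each critical point $\beta$ satisfies $h^l(\beta)=c$ for at most one $l$. Choose $M\ge0$ larger than all these $l$. Then no critical point has $c_{-M}$ in its forward orbit. If $c_{-M}$ is periodic modulo a prime, then so is $c$, with the same cycle. We may therefore replace $c$ by $c_{-M}$, extend $K$, and renumber, so that
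\begin{equation}\label{eq:free}
h^j(c)\ne\beta\quad\text{and}\quad h^j(\beta)\ne c\qquad\text{for all $j\ge0$ and all critical $\beta$.}
\end{equation}
A transcendental pair remains transcendental under this replacement. After a further finite extension, choose a base ring $R$ adapted to $h$ that contains $c_0,c_{-1},c_{-2}$ and the inverses of their differences.

Suppose that $(h,c)$ is transcendental, and regard $K$ as a function field over $k$ as in Lemma \ref{lem:height}. Let $\Sigma$ be the finite set of places of $K/k$ whose valuation rings do not contain $R$. For $z\in K\setminus k$, let $\rho(z)$ be the total degree of the places at which $z$ reduces to $0$, $1$ or $\infty$. The Riemann--Hurwitz formula gives
\begin{equation}\label{eq:abc}
\rho(z)\ge H(z)+2-2\,{\rm genus}(C).
\end{equation}
Apply this, for large $n$, to
$$z_n=\frac{(c_{-1}-c_{-2})(c_n-c_0)}{(c_{-1}-c_0)(c_n-c_{-2})},$$
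which has height $\delta d^n+O(1)$. At a place outside $\Sigma$ counted by $\rho(z_n)$, the point $c_n$ is congruent to $c_0$, $c_{-1}$ or $c_{-2}$. Let $V_n$ be the set of places outside $\Sigma$ at which $c$ has period at most $n+2$. We conclude that $V_n$ has total degree at least $\delta d^n-O(1)$.

Suppose that at some $v\in V_n$ the cycle of $\bar c$, of length $r$, contains $\bar\beta$ for a root $\beta$ of $W$. Then $h^j(c)\equiv\beta$ and $h^{r-j}(\beta)\equiv c$ for some $0\le j<r$. One of $j$ and $r-j$ is at most $n/2+1$. So at $v$ one of the congruences
$$h^l(c)\equiv\beta,\qquad h^l(\beta)\equiv c\qquad(0\le l\le n/2+1)$$
holds. By \eqref{eq:free}, each of these is a congruence between distinct points. Distinct points $x,y\in\PP^1(K)$ are congruent at places of total degree at most $H(x)+H(y)$, and $h^l(c)$ and $h^l(\beta)$ have height $O(d^l)$. The places $v$ under consideration therefore have total degree $O(d^{n/2})$.

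For large $n$, it follows that there is a place $v\notin\Sigma$ at which $c$ is periodic and its cycle contains no root of $W$. The cycle also omits $\infty$, since $\infty$ is fixed and $c\in R$. Let $\fq$ be the prime ideal of $R$ consisting of the elements that vanish at $v$. Then $R/\fq$ is a finitely generated domain of characteristic zero over which $c$ is periodic. After localizing $R/\fq$, the cycle avoids $\infty$ and the roots of $W$ modulo every maximal ideal. This localization has maximal ideals of every sufficiently large residue characteristic. Their preimages are primes of $R$, and Lemmas \ref{lem:embed} and \ref{lem:interp} give (3).

Finally, let $K$ be a number field. We let $\Sigma$ be an arbitrary finite set of places containing all those that do not come from primes of $R$. It suffices to find $v\notin\Sigma$ at which $c$ is periodic with no root of $W$ in its cycle. Give a finite place $v$ the degree $\log Nv$, and let $H$ be the logarithmic Weil height relative to $K$. By Northcott's theorem, $H(c_n)=\delta d^n+O(1)$ with $\delta>0$. The bound $O(d^{n/2})$ holds as before, with $H(x)+H(y)+O(1)$ in place of $H(x)+H(y)$. The $abc$ conjecture implies that $\rho(z)\ge\frac12H(z)-O(1)$ for $z\in K\setminus\{0,1\}$, and this replaces \eqref{eq:abc}.

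If $h$ is post-critically finite, no conjecture is needed. Enlarge $\Sigma$ to contain the finitely many places at which $c$ is congruent to a point in the orbit of a critical point. By the finiteness theorem for the unit equation, some $z_n$ with $n\ge1$ reduces to $0$, $1$ or $\infty$ at a place outside $\Sigma$. This place has the required property.
\end{proof}

\begin{rmk}
The argument uses much less than the $abc$ conjecture. It is enough that, in each number field, $\rho(z)/\sqrt{H(z)}\to\infty$ as $H(z)\to\infty$.
\end{rmk}

\section{Concluding remarks}\label{conc}

Let $\ell$ be an odd prime, and take $h(x)=x^\ell+1$ and $c=0$; compare \cite{BGHKST,Tow}. If $p\not\equiv1\pmod\ell$, then $h$ permutes $\FF_p$, so the critical point $0$ has some period $r$ modulo $p$. The map $h^r$ contracts $p\ZZ_p$, and hence $h^{rn}(0)$ converges. If \eqref{eq:int} held, then $g_0(rn)$ would converge as $n\to\infty$. Since $g_0(r(n+p^k))\to g_0(rn)$ as $k\to\infty$, it would be constant, which is impossible because the orbit is infinite. So the rational primes at which this orbit can be interpolated have upper density at most $1/(\ell-1)$. Thus the field extension in Theorem \ref{thm:main} and the transcendence hypothesis in Theorem \ref{thm:all} are both needed.

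Theorem \ref{thm:whole} has no direct analogue for several orbits. Indeed, suppose that $h(c)=h(c')$ and that both whole orbits can be interpolated under the same embedding. After passing to a common value of $a$, the two series $g_0$ agree at all positive integers. They then agree at $0$, and so $c=c'$.

We leave three questions open. First, the example in Theorem \ref{thm:main} fails because its orbit accumulates at $\infty$. We do not know whether density one can always be reached when $h$ fixes $\infty$. Our method cannot give this, because it says nothing about the primes that split completely in $K_n$. Second, we do not know whether the condition on $h_2,\ldots,h_m$ in Theorem \ref{thm:main} can be dropped. By Proposition \ref{prop:main}, it would suffice to find one embedding, centred at a prime of an adapted ring, under which all the targets $(h_j,\infty)$ are admissible. Third, for maps over a number field that are not post-critically finite, we have proved the sufficiency of condition (1) in Theorem \ref{thm:whole} only conditionally.

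\end{document}
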